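# A Linear Syzygy Theorem for $\mathbb Z/2$-graded modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi$ be a matrix of linear forms in commuting and anticommuting variables, in characteristic 0. We show that if $\phi$ has few rank one relations, then every nonzero invariant ideal $I_\lambda$ of the generic matrix specializes under $\phi$ to the $|\lambda|$-th power of the maximal ideal, and we find the sharp correction when there are more. This extends Green's Linear Syzygy Theorem to modules over the tensor product of a polynomial ring and an exterior algebra. The main tool is a Lefschetz theorem for determinants of derivations. We also find the minimal free resolution of the generic $\mathbb Z/2$-graded module, proving a corrected form of a conjecture of Eisenbud and Weyman.

## Introduction

The Linear Syzygy Theorem (Green [1999]; see Eisenbud [2005], Theorem 7.1) says that a long linear strand forces many relations of rank one. Let $M=M_0\oplus M_1\oplus\cdots$ be a finitely generated graded module over a polynomial ring. Let $d=\dim M_0$, and let $r$ be the dimension of the variety of tensors $h\otimes u$, with $h$ a linear form and $u\in M_0$, such that $hu=0$. The theorem says that the linear strand of the resolution of $M$ has length at most $\max(d-1,r)$, whatever the number of variables.

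Green regards the dual of the linear strand as the cokernel of a linear matrix over an exterior algebra. His proof has two halves:

1. The exterior minors of the matrix annihilate its cokernel.
2. When $r<d$, the exterior minors generate the $d$-th power of the maximal ideal.

With the aim of extending Green's work, Eisenbud and Weyman [2002] generalized the first half to matrices with both even and odd entries. In this paper we generalize the second half, for their Fitting ideal and for every other invariant ideal, and obtain the syzygy theorem itself.

Let $K$ be an algebraically closed field of characteristic 0. For a $\mathbb Z/2$-graded vector space $X=X^+\oplus X^-$, put $\mathcal S(X)=S(X^+)\otimes\wedge(X^-)$. Let $U\ne0$, $V$ and $W$ be finite dimensional $\mathbb Z/2$-graded spaces, with $\dim U=(d,e)$. Put $R=\mathcal S(W)$, and write $R_i$ for its forms of degree $i$ and $\mathfrak m$ for the ideal generated by $W$. A *linear matrix* is an even linear map
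$$\phi:U\otimes V\longrightarrow W .$$
It defines a map $R(-1)\otimes V\to R\otimes U^*$, also written $\phi$, with $d$ even rows and $e$ odd rows.

The generic ring decomposes as $\mathcal S(U\otimes V)=\bigoplus_\lambda\mathcal S_\lambda U\otimes\mathcal S_\lambda V$, and $\mathcal S_\lambda U\neq0$ exactly when $\lambda_{d+1}\le e$. Let $I_\lambda(\phi)\subset R$ be the ideal generated by the image of $\mathcal S_\lambda U\otimes\mathcal S_\lambda V$. Theorem 1a of Eisenbud and Weyman [2002], where the ideals are indexed by the conjugate partitions, gives
$$I_\Lambda(\phi)\subset\operatorname{ann}\operatorname{coker}\phi,\qquad \Lambda=((e+1)^d,e),\qquad|\Lambda|=de+d+e.\tag{F}$$

Each nonzero homogeneous $u\in U$ determines a *generalized row* of $\phi$, whose entries span the graded subspace $W(u)=\phi(u\otimes V)$. Put $c(u)=\dim W/W(u)$. We call $\phi$ *admissible* if every $W(u)$ contains $W^+$. Over an exterior algebra this is automatic.

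Let $r_\pm$ be the dimension of the variety of *rank one relations*
$$\{\,u\otimes\ell\neq0\ :\ u\in U^\pm,\ \ell\in W^*,\ \ell(W(u))=0\,\},$$
with $r_\pm=-1$ if it is empty. The *defect* of $\phi$ is
$$\delta=\max\{0,\ r_+-d+1,\ r_--e+1\}.$$
Thus $\delta=0$ is Green's hypothesis, imposed separately on the even rows and on the odd rows. Our main result is the following.

**Theorem 1.** *Let $\phi$ be an admissible linear matrix of defect $\delta$. For every partition $\lambda$ with $\lambda_{d+1}\le e$,*
$$\mathfrak m^{|\lambda|+\delta}\subset I_\lambda(\phi)\subset\mathfrak m^{|\lambda|}.$$
*In particular, if $r_+<d$ and $r_-<e$, then $I_\lambda(\phi)=\mathfrak m^{|\lambda|}$ for all such $\lambda$, and the Fitting ideal $I_\Lambda(\phi)$ equals $\mathfrak m^{de+d+e}$.*

The exponent is optimal for every nonempty $\lambda$ and every $\delta$ (Example 2). Together with (F), Theorem 1 gives the extension of Green's theorem. The *length of the linear strand* of a module $M$ over a graded algebra $A$ is the supremum of the $p$ with $\operatorname{Tor}^A_p(K,M)_p\ne0$.

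**Theorem 2.** *Let $A=S(H^+)\otimes\wedge(H^-)$, with $H$ finite dimensional and in degree 1. Let $M=\bigoplus_{i\ge0}M_i$ be a finitely generated $\mathbb Z\times\mathbb Z/2$-graded $A$-module, with $M_0\neq0$ of dimension $(d,e)$.*

**a)** *If a nonzero odd linear form kills a nonzero homogeneous element of $M_0$, then the linear strand of $M$ is infinite.*

**b)** *Otherwise its length is at most*
$$de+\max\{\,d+e-1,\ r_++e,\ r_-+d\,\},$$
*where $r_\pm=\dim\{h\otimes u\ne0: h\in H^+,\ u\in M_0^\pm,\ hu=0\}$, with $r_\pm=-1$ if this set is empty.*

For $e=0$ and $H^-=0$ this is Green's theorem. As in that theorem, the number of variables does not enter the bound.

Theorem 1 also applies to nonlinear matrices, for instance to matrices over an exterior algebra whose entries have mixed degrees. The ideals $I_\lambda(\psi)$ of such a matrix are defined by specialization, as above.

**Corollary 3.** *Let $(A,\mathfrak n)$ be a local $\mathbb Z/2$-graded skew-commutative $K$-algebra with residue field $K$. Let $\psi:U\otimes V\to\mathfrak n$ be an even linear map, and let $I$ be the ideal generated by its image. If the induced map $U\otimes V\to I/\mathfrak nI$ is admissible of defect $\delta$, then $I^{|\lambda|+\delta}\subset I_\lambda(\psi)$ whenever $\lambda_{d+1}\le e$. In particular, if each generalized row generates $I$, then $I_\lambda(\psi)=I^{|\lambda|}$.*

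The proofs are in Sections 3 and 4.

**Example 1.** Let $x$ be even and $\theta$ odd. Both rows of
$$\begin{pmatrix}x&\theta\\ \theta&x\end{pmatrix}$$
span the linear forms of $K[x]\otimes\wedge(\theta)$, so $\delta=0$. Specializing the four cubics in Example 3 of Eisenbud and Weyman [2002] gives $I_\Lambda(\phi)=(x^3,x^2\theta)=\mathfrak m^3$, as predicted.

**Example 2.** Let $R=K[x]\otimes\wedge(\theta_1,\dots,\theta_\delta)$, and let $\phi$ be $x$ times the identity matrix of size $(d,e)$. Then $c(u)=\delta$ for all $u$, so $\phi$ is admissible of defect $\delta$. For nonempty $\lambda$, the element $x^{|\lambda|-1}\theta_1\cdots\theta_\delta$ of $\mathfrak m^{|\lambda|+\delta-1}$ is not in $I_\lambda(\phi)$.

**Example 3.** Green's theorem might suggest that a cokernel with $\delta=0$ vanishes in degree $d+e$, the number of its generators. This is false. Over $K[x_1,x_2]\otimes\wedge(\theta_1,\theta_2)$, take an even generator $g$, an odd generator $g'$, and the relations
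$$\rho_i=x_ig+\theta_ig'\quad(i=1,2),\qquad\sigma_1=\theta_1g+x_1g',\qquad\sigma_2=\theta_2g-x_2g'.$$
Both rows span $W$. Consider the even elements of the free module that have degree 1 in $x_1,\theta_1$ and degree 1 in $x_2,\theta_2$. They form a space of dimension 4. The four relations in this space are dependent:
$$\theta_2\sigma_1+\theta_1\sigma_2=x_1\rho_2-x_2\rho_1 .$$
So the cokernel is nonzero in degree $2=de+d+e-1$.

By Section 4, the linear strands in Theorem 2 are exactly the duals of cokernels of linear matrices. Thus the bound of Theorem 2 is attained for $d=e=1$. It is attained for $e=0$, and symmetrically for $d=0$, by the $d\times(d+1)$ band matrix in two even variables. Adjoining unused odd variables gives such examples with any defect. For the remaining $(d,e)$ we do not know whether the bound of Theorem 2 is optimal.

**Positive characteristics.** In characteristic 2 there is no bound independent of the number of variables. Take $n$ pairs $x_i,\theta_i$ and the relations $x_ig+\theta_ig'$ and $\theta_ig+x_ig'$. On the elements of degree 1 in each pair, the functional that equals 1 on every monomial kills all relations. So the cokernel is nonzero in degree $n$, although $d=e=1$ and $\delta=0$.

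Eisenbud and Weyman also conjectured the form of the minimal free resolution of the cokernel of the generic matrix. Theorem 5.1 gives this resolution. We identify the kernel of the generic matrix with a graded piece of a rectangular invariant ideal. We then apply the computation of Raicu and Weyman [2017], which builds on work of Akin and Weyman.

The statement Green proved was conjectured by Eisenbud, Koh and Stillman (see Eisenbud and Koh [1991]). Brown and Erman [2022] extended it in a different direction, to multigraded polynomial rings. Our Lemma 2.1 uses complexes that are exact off small sets, in the manner of Gruson, Lazarsfeld and Peskine [1983], and Lemma 2.2 is essentially the second half of Green's proof. The new ingredient is Proposition 2.3, which controls the interaction of the even rows with the odd rows. Its proof uses the theorem of Kostant [1961], and was suggested by the equivariant pure resolutions of Eisenbud, Fløystad and Weyman [2011].

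## 1. Invariant ideals and differential operators

We use the rule of signs throughout, and write $\Pi$ for the shift of parity. We need the following facts from Berele and Regev [1987]; see also Section 1 of Eisenbud and Weyman [2002].

- Tensor powers of a $\mathbb Z/2$-graded space $X$ are semisimple $\mathfrak{gl}(X)$-modules. Their simple summands are the nonzero Schur modules $\mathcal S_\lambda X$, and these are pairwise nonisomorphic. Here $\mathcal S_{(i)}X=\mathcal S_iX$ is the degree $i$ part of $\mathcal S(X)$.
- If $\dim X=(d,e)$, then $\mathcal S_\lambda X\ne0$ if and only if $\lambda_{d+1}\le e$.
- Up to parity, $\mathcal S_\lambda(\Pi X)\cong\mathcal S_{\lambda'}X$, where $\lambda'$ is the conjugate partition.
- Polynomial functors extend to $\mathbb Z/2$-graded spaces, and the extension is exact and respects tensor products. In particular, the Cauchy formula $\mathcal S(X\otimes Y)=\bigoplus_\lambda\mathcal S_\lambda X\otimes\mathcal S_\lambda Y$ holds.

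We will produce elements of $I_\lambda(\phi)$ as values of differential operators. Let $E_n$ be an even space with basis $\varepsilon_1,\dots,\varepsilon_n$, and put
$$B^{(n)}=\mathcal S(W\oplus V\otimes E_n)=R\otimes\mathcal S(V\otimes E_n).$$
Thus $R=B^{(0)}\subset B^{(1)}\subset\cdots$. The *$R$-degree* of an element is its degree in $W$. Its *total degree* is its degree in all the generators.

For homogeneous $u\in U$ and $1\le k\le n$, let $\partial_{u,k}$ be the derivation of $B^{(n)}$, of the same parity as $u$, defined by
$$\partial_{u,k}(W)=0,\qquad\partial_{u,k}(v\otimes\varepsilon_k)=\phi(u\otimes v),\qquad\partial_{u,k}(v\otimes\varepsilon_l)=0\quad(l\ne k).$$
These derivations preserve total degree. They skew-commute, because their brackets vanish on the generators. Hence $u\otimes\varepsilon_k^*\mapsto\partial_{u,k}$ defines a $\mathrm{GL}(E_n)$-equivariant action of $\mathcal S(U\otimes E_n^*)$ on $B^{(n)}$.

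**Lemma 1.1.** *If $Z\in\mathcal S_\lambda U\otimes\mathcal S_\lambda E_n^*$ and $g\in R\otimes\mathcal S_{|\lambda|}(V\otimes E_n)$, then $Z(g)\in I_\lambda(\phi)$.*

*Proof.* The operators are $R$-linear up to sign and commute with specialization. So we may assume that $W=U\otimes V$, that $\phi$ is the identity, and that $g\in\mathcal S_{|\lambda|}(V\otimes E_n)$ is homogeneous.

An element $\xi\in\mathfrak{gl}(U)$ then acts on $B^{(n)}$ by a derivation that kills $g$, and $[\xi,\partial_{u,k}]=\partial_{\xi u,k}$. Hence $Z\mapsto Z(g)$ is a $\mathfrak{gl}(U)$-equivariant map into $\mathcal S_{|\lambda|}(U\otimes V)$. It sends $\mathcal S_\lambda U\otimes\mathcal S_\lambda E_n^*$ into the isotypic component $\mathcal S_\lambda U\otimes\mathcal S_\lambda V$. ∎

We also restate the definition of the defect. Write $\mathbb P(T)$ for the space of lines in $T$. Call a subspace $T$ of $U^+$ or of $U^-$ *$\delta$-good* if, for every $c\ge1$, the closed set
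$$\Sigma_c(T)=\{[u]\in\mathbb P(T):c(u)\ge c\}$$
is empty or has codimension at least $c-\delta$ in $\mathbb P(T)$.

Stratifying by $c(u)$ shows that $r_\pm$ is the maximum of $\dim\Sigma_c(U^\pm)+c$ over the nonempty $\Sigma_c(U^\pm)$ with $c\geq1$, if there are any. So the defect is the least $\delta\ge0$ for which both $U^+$ and $U^-$ are $\delta$-good. A general subspace of a $\delta$-good space is $\delta$-good, since it meets each $\Sigma_c$ properly or not at all.

## 2. A Lefschetz theorem for determinants

In this section $\phi$ is admissible and $\delta\ge0$. We prove two surjectivity statements, one for odd rows and one for even rows. Both come from the following lemma.

**Lemma 2.1.** *Let $T$ be a vector space with basis $u_1,\dots,u_s$, where $s\ge1$, and let $C_0,\dots,C_s$ be finite dimensional vector spaces. Let $D_u:C_k\to C_{k-1}$ be maps that depend linearly on $u\in T$ and satisfy $D_u^2=0$. Suppose that for $0\le k<s$ the set*
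$$\{[u]\in\mathbb P(T):H_k(C,D_u)\ne0\}$$
*has dimension less than $k$; for $k=0$ this means that it is empty. Then $D_{u_1}\cdots D_{u_s}:C_s\to C_0$ is surjective.*

*Proof.* The maps $D_u$ define a complex on $\mathbb P(T)=\mathbb P^{s-1}$,
$$\mathcal C:\quad 0\to C_s\otimes\mathcal O(-s)\to\cdots\to C_1\otimes\mathcal O(-1)\to C_0\otimes\mathcal O\to0 .$$
A complex of vector bundles is exact at a given term near any point where its fiber is exact at that term. So for $k<s$ the homology sheaf $\mathcal H_k$ has support of dimension less than $k$, and $H^k(\mathcal H_k)=0$. Also $H^s(\mathcal H_s)=0$, since $\dim\mathbb P(T)<s$. Hence the hypercohomology group $\mathbb H^0(\mathcal C)$ is zero.

In the other spectral sequence for hypercohomology, the only nonzero terms are $H^0(C_0\otimes\mathcal O)=C_0$ and $H^{s-1}(C_s\otimes\mathcal O(-s))\cong C_s$. The differential $\tau:C_s\to C_0$ between them has cokernel $\mathbb H^0(\mathcal C)$, so it is surjective.

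It remains to identify $\tau$. The space $C$ is a graded module over $\wedge T$, and $\tau$ is natural in this module. For the free module on one generator in degree $s$, the complex $\mathcal C$ is the exact Koszul complex. There $\tau$ is multiplication by $\gamma u_1\wedge\cdots\wedge u_s$ for some scalar $\gamma\ne0$. Every element of $C_s$ is the image of the generator under a map from this free module. Hence $\tau=\gamma D_{u_1}\cdots D_{u_s}$. ∎

For a nonzero homogeneous $u\in U$ we will use graded splittings
$$V=V'\oplus V'',\qquad W=W'\oplus W'',\tag{1}$$
where $V''$ is the kernel of $v\mapsto\phi(u\otimes v)$ and $V'$ maps isomorphically onto $W'=W(u)$. By admissibility $W''$ is odd, of dimension $c(u)$. Therefore
$$\mathcal S_w(W'')=0\quad\text{for }w>c(u).\tag{2}$$

**Lemma 2.2.** *Let $u'_1,\dots,u'_s$ be a basis of a $\delta$-good subspace $T\subset U^-$. If $i\ge s+\delta$, then*
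$$\partial_{u'_1,1}\cdots\partial_{u'_s,1}:\ R_{i-s}\otimes\mathcal S_s(V\otimes E_1)\longrightarrow R_i$$
*is surjective.*

*Proof.* We may assume $s\ge1$, and we identify $V\otimes E_1$ with $V$. Put $C_k=R_{i-k}\otimes\mathcal S_k(V)$ and $D_u=\partial_{u,1}$. Since $u$ is odd, $D_u^2=0$.

Fix $u\neq0$. By (1),
$$B^{(1)}=\mathcal S(W'\oplus V')\otimes\mathcal S(V'')\otimes\mathcal S(W''),$$
and $D_u$ acts only on the first factor. The inverse isomorphism $W'\to V'$ defines a derivation of that factor whose bracket with $D_u$ is multiplication by the degree. So the homology of the first factor is $K$, and for $k<s$ we get
$$H_k(C,D_u)=\mathcal S_k(V'')\otimes\mathcal S_{i-k}(W'').$$

By (2), this vanishes unless $c(u)\ge i-k\ge s-k+\delta$. Since $T$ is $\delta$-good, such points $[u]$ form a set of codimension at least $s-k$ in $\mathbb P^{s-1}$, hence of dimension less than $k$. Now apply Lemma 2.1. ∎

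For even rows the corresponding operator is a determinant. We will need to lift elements that already involve the variables $V\otimes E_s$ on which the determinant acts. The next result shows that the cost of doing so is only the length of the first row of their $\mathrm{GL}(E_s)$-type.

**Proposition 2.3.** *Let $u_1,\dots,u_s$ be a basis of a nonzero $\delta$-good subspace $T\subset U^+$, and put*
$$\Delta_s=\det(\partial_{u_a,k})_{1\le a,k\le s}.$$
*Let $\kappa$ be a partition with at most $s$ parts. If*
$$i\ge\kappa_1+s+\delta,$$
*then $\Delta_s$ maps the $\mathcal S_{\kappa+(1^s)}E_s$-isotypic part of $R_{i-s}\otimes\mathcal S(V\otimes E_s)$ onto the $\mathcal S_\kappa E_s$-isotypic part of $R_i\otimes\mathcal S(V\otimes E_s)$.*

We use the following case of the theorem of Kostant [1961]. Let $E$ be even of dimension $s$, and regard $E^*=\operatorname{Hom}(E,K)$ as an abelian Lie subalgebra of $\mathfrak{gl}(K\oplus E)$. For a partition $\mu=(\mu_1,\dots,\mu_{s+1})$ and $0\le k\le s$, the Lie algebra homology $H_k(E^*;\mathcal S_\mu(K\oplus E))$ is the irreducible $\mathrm{GL}(E)$-module with highest weight
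$$\mu^{[k]}=(\mu_1,\dots,\mu_{s-k},\ \mu_{s-k+2}-1,\dots,\mu_{s+1}-1).\tag{3}$$

*Proof of Proposition 2.3.* Write $E=E_s$ and $B=B^{(s)}$. Put $j=i+|\kappa|$, and let $B_j$ be the part of $B$ of total degree $j$. The two spaces in the statement are the full isotypic parts of $B_j$ of types $\kappa+(1^s)$ and $\kappa$. Set
$$C_k=\operatorname{Hom}_{\mathrm{GL}(E)}\big(\mathcal S_\kappa E,\ \wedge^kE^*\otimes B_j\big),\qquad D_u=\sum_{l=1}^s\iota_l\otimes\partial_{u,l},$$
where $\iota_l$ is contraction with $\varepsilon_l$. The operator $D_u$ commutes with $\mathrm{GL}(E)$.

For even $u$ the derivations $\partial_{u,l}$ all commute with one another. So $D_u^2=0$, and $D_{u_1}\cdots D_{u_s}$ acts on $\wedge^sE^*\otimes B_j$ as $\pm\Delta_s$. It therefore suffices to check the hypothesis of Lemma 2.1.

Fix $0\ne u\in T$ and $k<s$. By (1) and the Cauchy formula,
$$B=\bigoplus_\mu\mathcal S_\mu W'\otimes\mathcal S_\mu(K\oplus E)\otimes\mathcal S(V''\otimes E)\otimes\mathcal S(W'').$$
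Here $\partial_{u,l}$ acts only on the factor $\mathcal S_\mu(K\oplus E)$, as the element $\varepsilon_l^*\in\operatorname{Hom}(E,K)$. Hence $(\wedge E^*\otimes B,D_u)$ is the complex that computes the Lie algebra homology of $E^*$ with coefficients in $B$.

Suppose that $H_k(C,D_u)\neq0$. By (2) and (3), there are a partition $\mu$ and integers $q\ge0$ and $0\le w\le c(u)$ such that
$$j=|\mu|+q+w\qquad\text{and}\qquad\mathcal S_\kappa E\subset\mathcal S_{\mu^{[k]}}E\otimes\mathcal S_q(V''\otimes E).$$
The module $\mathcal S_q(V''\otimes E)$ is a sum of summands of $E^{\otimes q}$. By the Pieri rule, $\kappa\ge\mu^{[k]}$ entry by entry, and
$$|\kappa|=|\mu^{[k]}|+q=|\mu|-\mu_{s-k+1}-k+q .$$
Since $k<s$, the first entry of $\mu^{[k]}$ is $\mu_1$, and so $\mu_{s-k+1}\le\mu_1\le\kappa_1$. It follows that
$$i=j-|\kappa|=\mu_{s-k+1}+k+w\le\kappa_1+k+c(u).$$
The hypothesis on $i$ now gives $c(u)\ge s-k+\delta$. As in Lemma 2.2, such points $[u]$ form a set of dimension less than $k$. ∎

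For $s=1$, formula (3) is the Lefschetz property of representations of $\mathfrak{sl}_2$. For $\kappa=\emptyset$ and $V,W$ odd, the proposition is Green's theorem on exterior minors.

## 3. Proof of Theorem 1

The ideal $I_\lambda(\phi)$ is generated by forms of degree $|\lambda|$. So we must show that it contains $R_{|\lambda|+\delta}$, assuming that $\phi$ is admissible and that $U^+$ and $U^-$ are $\delta$-good. We may suppose that $\lambda$ is nonempty.

**Reductions.** Restricting $\phi$ to $U'\otimes V$, for a general graded subspace $U'\subset U$, preserves the hypotheses and can only make $I_\lambda(\phi)$ smaller. We may therefore assume that $(d,e)$ is minimal subject to $\lambda_{d+1}\le e$. This means that
$$\lambda_d\ge e+1\ \text{ if }d\ge1,\qquad\lambda_{d+1}=e.$$
The diagram of $\lambda$ then consists of a $d\times e$ rectangle, $a$ boxes below it and $b$ boxes to its right, where
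$$a=\sum_{k>d}\lambda_k,\qquad b=\sum_{t>e}\lambda'_t .$$

We claim that $a\ge\lambda_1-1$ or $b\ge\lambda'_1-1$. If $d=0$ then $a=|\lambda|$, and if $e=0$ then $b=|\lambda|$, so the claim is clear in these cases. Otherwise row $d+1$ has $e$ boxes and column $e+1$ has $d$ boxes. Hence
$$a\ge e+(\lambda'_1-d-1),\qquad b\ge d+(\lambda_1-e-1).$$
Adding these gives $a+b\ge(\lambda_1-1)+(\lambda'_1-1)$, which proves the claim.

Replacing $(U,V)$ by $(\Pi U,\Pi V)$ changes neither $U\otimes V$ nor the spaces $W(u)$. It exchanges $d$ with $e$, and the ideal $I_\lambda(\phi)$ becomes the ideal indexed by $\lambda'$. So we may assume
$$a\ge\lambda_1-1.\tag{4}$$

**The operator.** Choose general bases $u_1,\dots,u_d$ of $U^+$ and $u'_1,\dots,u'_e$ of $U^-$, so that every initial segment of either basis spans a $\delta$-good subspace. Let $n=\lambda'_1\ge d$. For $1\le k\le n$ put
$$e_k=\min(e,\lambda_k),\qquad P_k=\partial_{u'_1,k}\cdots\partial_{u'_{e_k},k}.$$
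With $\Delta_s$ as in Proposition 2.3, consider
$$Z=P_1\cdots P_n\prod_{t=e+1}^{\lambda_1}\Delta_{\lambda'_t}$$
as an element of $\mathcal S(U\otimes E_n^*)$. It has degree $\lambda_k$ in the variables with second index $k$.

A raising operator of $\mathfrak{gl}(E_n^*)$ replaces an index $k$ by an index $l<k$. It kills each $\Delta_s$, since it either acts trivially or produces a repeated column. It also kills $P_1\cdots P_n$: because $e_k\le e_l$, it produces a repeated odd factor. Thus $Z$ is a highest weight vector of weight $\lambda$ for $\mathrm{GL}(E_n^*)$, and so
$$Z\in\mathcal S_\lambda U\otimes\mathcal S_\lambda E_n^* .$$
By Lemma 1.1, it is enough to write each $f\in R_{|\lambda|+\delta}$ as $Z(g)$ with $g\in R_\delta\otimes\mathcal S_{|\lambda|}(V\otimes E_n)$. We lift $f$ through the factors of $Z$ in three steps.

**Step 1: the rectangle.** The operator $P_k$ is linear, up to sign, over $\mathcal S(V\otimes E_{k-1})$. Hence Lemma 2.2 gives:

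$(*)$ Every element of $B^{(k-1)}$ of $R$-degree $i\ge e_k+\delta$ is the image under $P_k$ of an element of $B^{(k)}$ of $R$-degree $i-e_k$.

Since $|\lambda|\ge de$, we can apply $(*)$ for $k=1,\dots,d$ in turn. We obtain
$$f=P_1\cdots P_d(g_e),\qquad g_e\in R_{\delta+a+b}\otimes\mathcal S_{de}(V\otimes E_d).$$
The product $P_1\cdots P_d$ spans the top exterior power of $U^-\otimes E_d^*$, so it commutes with $\mathrm{SL}(E_d)$. This group also fixes $f$. We may therefore replace $g_e$ by its $\mathrm{SL}(E_d)$-invariant component, which has $\mathrm{GL}(E_d)$-type $(e^d)$.

**Step 2: the columns to the right of the rectangle.** If $d=0$ there are no such columns, and $\lambda_1=e$. Suppose that $d\geq1$.

Say that an element of $B^{(d)}$ has *$s$-width at most $t$* if the $\mathrm{GL}(E_s)$-module it generates contains only types $\kappa$ with $\kappa_1\le t$. By the branching rule, such an element also has $s'$-width at most $t$ for every $s'\le s$. The element $g_e$ has $d$-width at most $e$.

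For $t=e+1,\dots,\lambda_1$ we construct $g_t\in B^{(d)}$ with the following properties:

- $g_{t-1}=\Delta_{\lambda'_t}(g_t)$;
- $g_t$ has $\lambda'_t$-width at most $t$;
- $g_t$ has $R$-degree $\delta+a+\sum_{t'>t}\lambda'_{t'}$.

Suppose that $g_{t-1}$ has been constructed, and put $s=\lambda'_t$. The column lengths are at most $d$ and weakly decrease, so $g_{t-1}$ has $s$-width at most $t-1$. By (4), its $R$-degree is at least
$$\delta+a+s\ \ge\ \delta+(t-1)+s .$$
Write $B^{(d)}=B^{(s)}\otimes\mathcal S(V\otimes\langle\varepsilon_{s+1},\dots,\varepsilon_d\rangle)$. Both $\mathrm{GL}(E_s)$ and $\Delta_s$ act only on the first factor. So Proposition 2.3 lifts each component of $g_{t-1}$ of type $\kappa$ to an element of type $\kappa+(1^s)$. The sum of these lifts is the required $g_t$.

**Step 3: the rows below the rectangle.** The element $g_{\lambda_1}\in B^{(d)}$ has $R$-degree $\delta+a$. Apply $(*)$ for $k=d+1,\dots,n$ in turn. At the $k$-th stage the $R$-degree is $\delta+\sum_{l\ge k}\lambda_l\ge\delta+e_k$, as $(*)$ requires.

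We arrive at an element $g\in B^{(n)}$ of $R$-degree $\delta$, which we may take to have total degree $|\lambda|+\delta$. Since the operators skew-commute, $f=\pm Z(g)$. This proves Theorem 1. ∎

## 4. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* The Koszul complex $\mathcal S(\Pi H)\otimes A$ resolves $K$ over $A=\mathcal S(H)$. Since $M_{-1}=0$,
$$\operatorname{Tor}^A_p(K,M)_p=\ker\big(\mathcal S_p(\Pi H)\otimes M_0\longrightarrow\mathcal S_{p-1}(\Pi H)\otimes\Pi M_1\big).\tag{5}$$
The map is comultiplication followed by the multiplication map $\Pi H\otimes M_0\to\Pi M_1$.

Suppose that $\xi\in H^-$ and $u\in M_0$ are nonzero and homogeneous, with $\xi u=0$. Then $\Pi\xi$ is even, and $(\Pi\xi)^p\otimes u$ is a nonzero element of the kernel for every $p$. This proves a).

For b), put $U=M_0$, $V=(\Pi M_1)^*$ and $W=(\Pi H)^*$. The dual $V\to W\otimes U^*$ of the multiplication map is a linear matrix $\phi$. Every linear matrix arises in this way, from a module with $M_2=0$. In characteristic 0 the graded dual of the coalgebra $\mathcal S(\Pi H)$ is the algebra $R=\mathcal S(W)$. Dualizing (5) therefore gives
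$$\operatorname{Tor}^A_p(K,M)_p^*\cong(\operatorname{coker}\phi)_p .$$

For homogeneous $u$, the annihilator of $W(u)$ in $W^*=\Pi H$ is $\Pi\{h\in H:hu=0\}$. So the hypothesis of b) says exactly that $\phi$ is admissible, and the numbers $r_\pm$ of $M$ are those of $\phi$.

By Theorem 1 and (F), the ideal $\mathfrak m^{de+d+e+\delta}$ annihilates $\operatorname{coker}\phi$. This module is generated in degree 0, so it vanishes in all degrees greater than
$$de+d+e+\delta-1=de+\max\{d+e-1,\ r_++e,\ r_-+d\}.\qquad∎$$

*Proof of Corollary 3.* Choose a graded complement $W$ to $\mathfrak nI$ in $I$. By Nakayama's Lemma it generates $I$. Write $\psi=\phi+\psi'$, where $\phi$ takes values in $W$ and $\psi'$ takes values in $\mathfrak nI$. Apply Theorem 1 to $\phi$ and map $\mathcal S(W)$ to $A$. This gives $I^{|\lambda|+\delta}=I^\delta I_\lambda(\phi)A$.

A form of degree $|\lambda|$ in the generic ring takes the same value at $\phi$ and at $\psi$ modulo $\mathfrak nI^{|\lambda|}$. Hence
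$$I^{|\lambda|+\delta}=I^\delta I_\lambda(\psi)+\mathfrak nI^{|\lambda|+\delta}.$$
Since $I$ is finitely generated, Nakayama's Lemma gives $I^{|\lambda|+\delta}=I^\delta I_\lambda(\psi)$. If every generalized row generates $I$, then $c(u)=0$ for all $u$, so $\phi$ is admissible and $\delta=0$. ∎

## 5. The resolution of the generic module

Let $G=\mathcal S(U\otimes V)$ be the generic ring, and let $\Phi:G(-1)\otimes V\to G\otimes U^*$ be the generic matrix. Put $N=de+d+e$. Consider pairs of partitions $(\alpha,\gamma)$ such that
$$\alpha\text{ has at most }\min(d+1,e)\text{ parts},\qquad\gamma\text{ has at most }\min(d,e+1)\text{ parts}.\tag{6}$$
For such a pair define
$$\Theta(\alpha,\gamma)=(e+1+\alpha_1,\dots,e+1+\alpha_{d+1},\ \gamma'_1,\gamma'_2,\dots),$$
$$\Lambda(\alpha,\gamma)=(e+1+\gamma_1,\dots,e+1+\gamma_d,\ e,\ \alpha'_1,\alpha'_2,\dots).$$

**Theorem 5.1.** *The module $\operatorname{coker}\Phi$ has a $\mathfrak{gl}(U)\times\mathfrak{gl}(V)$-equivariant minimal free resolution with $F_0=G\otimes U^*$, $F_1=G(-1)\otimes V$ and*
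$$F_i=\bigoplus_{|\alpha|+|\gamma|=i-2}G(-N-i+1)\otimes\mathcal S_{\Lambda(\alpha,\gamma)}U\otimes\mathcal S_{\Theta(\alpha,\gamma)}V\qquad(i\ge2),$$
*where the sum is over the pairs satisfying (6). The differential $F_2\to F_1$ has degree $N$, and all the other differentials are linear.*

This is Conjecture 4.1 of Eisenbud and Weyman [2002] with the indexing corrected. The formula in their preprint has no terms beyond $F_2$ when $e=0$. In that case the formula above gives $\alpha=\emptyset$ and $\gamma=(i-2)$, which is the Buchsbaum–Rim complex, as they intended.

Consider the polynomial functor
$$J(X,Y)=\bigoplus_{\lambda_{d+1}\ge e+1}\mathcal S_\lambda X\otimes\mathcal S_\lambda Y\ \subset\ \mathcal S(X\otimes Y).$$
By De Concini, Eisenbud and Procesi [1980], it is the ideal generated by the summand for the rectangle with $d+1$ rows and $e+1$ columns. Note that $J(U,V)=0$.

Let $L$ be an even line with basis $\ell$, and put $\widetilde U=U\oplus L$. A subscript $[k]$ denotes the part of degree $k$ in $L$. Thus $\mathcal S(\widetilde U\otimes V)_{[0]}=G$ and $\mathcal S(\widetilde U\otimes V)_{[1]}=G(-1)\otimes V$.

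**Lemma 5.2.** $\ker\Phi=J(\widetilde U,V)_{[1]}$.

*Proof.* For $u\in U$, let $\eta_u\in\mathfrak{gl}(\widetilde U)$ send $\ell$ to $u$ and $U$ to 0. It acts on $\mathcal S(\widetilde U\otimes V)$ as the derivation that kills $G$ and sends $\ell\otimes v$ to $u\otimes v$. On $G(-1)\otimes V$ this is $\Phi$ followed by contraction with $u$. So $\ker\Phi$ is the common kernel of the $\eta_u$ in $L$-degree 1. We compute this kernel in each summand $\mathcal S_\lambda\widetilde U\otimes\mathcal S_\lambda V$.

If $\lambda_{d+1}\ge e+1$, then $(\mathcal S_\lambda\widetilde U)_{[0]}=\mathcal S_\lambda U=0$. So the whole part of $L$-degree 1 lies in the kernel.

Otherwise $(\mathcal S_\lambda\widetilde U)_{[0]}\ne0$. The common kernel $Q\subset(\mathcal S_\lambda\widetilde U)_{[1]}$ is stable under $\mathfrak{gl}(U)\times\mathfrak{gl}(L)$ and is killed by $\operatorname{Hom}(L,U)$. By the Poincaré–Birkhoff–Witt theorem, the $\mathfrak{gl}(\widetilde U)$-submodule generated by $Q$ lies in $L$-degrees at least 1. It is therefore a proper submodule of the simple module $\mathcal S_\lambda\widetilde U$, so $Q=0$. ∎

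We need the following consequence of Theorem 3.1 of Raicu and Weyman [2017]. For even spaces $X$ and $Y$, the functor $\operatorname{Tor}_p^{\mathcal S(X\otimes Y)}(J(X,Y),K)$ is the direct sum of
$$\bigoplus_{|\alpha|+|\gamma|=p}\mathcal S_{\Theta(\gamma,\alpha)}X\otimes\mathcal S_{\Theta(\alpha,\gamma)}Y\tag{7}$$
and further terms $\mathcal S_\nu X\otimes\mathcal S_\pi Y$, all of which have $\nu_{d+2}\ge e+2$. In (7), $\Theta$ is given by the same formula as above, and $\alpha,\gamma$ range over all partitions with at most $\min(d+1,e+1)$ parts.

*Proof of Theorem 5.1.* These Tor functors are the homology of the Koszul complex $\bigwedge^\bullet(X\otimes Y)\otimes J(X,Y)$. This is a complex of polynomial functors defined over $\mathbb Q$. Its homology is therefore given by the same formula for $\mathbb Z/2$-graded spaces over $K$, with $\bigwedge^p=\mathcal S_{(1^p)}$.

Evaluate the complex at $(\widetilde U,V)$ and take the part of $L$-degree 1. Since $J(\widetilde U,V)_{[0]}=0$, Lemma 5.2 shows that this part is $\bigwedge^\bullet(U\otimes V)\otimes\ker\Phi$, the Koszul complex of $\ker\Phi$ over $G$. Hence
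$$\operatorname{Tor}^G_p(\ker\Phi,K)=\operatorname{Tor}_p^{\mathcal S(\widetilde U\otimes V)}\big(J(\widetilde U,V),K\big)_{[1]} .$$

By the branching rule, $(\mathcal S_\nu\widetilde U)_{[1]}$ is the sum of the modules $\mathcal S_{\bar\nu}U$, where $\bar\nu$ is obtained from $\nu$ by removing one box. Every $\nu$ that occurs contains the box in row $d+1$ and column $e+1$. So $\mathcal S_{\bar\nu}U=0$ unless that box is the one removed.

If $\nu_{d+2}\ge e+2$, this box cannot be removed, so only the terms (7) contribute. For $\nu=\Theta(\gamma,\alpha)$ it can be removed exactly when $\gamma_{d+1}=0$ and $\alpha'_1\le e$, that is, when (6) holds. In that case $\bar\nu=\Lambda(\alpha,\gamma)$. Therefore
$$\operatorname{Tor}^G_p(\ker\Phi,K)=\bigoplus_{|\alpha|+|\gamma|=p}\mathcal S_{\Lambda(\alpha,\gamma)}U\otimes\mathcal S_{\Theta(\alpha,\gamma)}V,$$
with the sum over the pairs satisfying (6). This space lies in degree $|\Theta(\alpha,\gamma)|=N+1+p$.

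Finally, $\ker\Phi$ embeds in a sum of tensor products of powers of $U$ and $V$, so it is semisimple over $\mathfrak{gl}(U)\times\mathfrak{gl}(V)$. We can therefore choose an invariant space of minimal generators. The same argument applies to each successive syzygy module, which gives an equivariant minimal resolution of $\ker\Phi$. Splicing it with $\Phi$ gives the stated resolution, and this is minimal because $N\ge1$. ∎

## References

A. Berele and A. Regev: Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras. Adv. Math. 64 (1987) 118–175.

M. K. Brown and D. Erman: Linear strands of multigraded free resolutions. arXiv:2202.00402 (2022).

C. De Concini, D. Eisenbud and C. Procesi: Young diagrams and determinantal varieties. Invent. Math. 56 (1980) 129–165.

D. Eisenbud: *The Geometry of Syzygies*. Graduate Texts in Mathematics 229, Springer, New York, 2005.

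D. Eisenbud, G. Fløystad and J. Weyman: The existence of equivariant pure free resolutions. Ann. Inst. Fourier 61 (2011) 905–926.

D. Eisenbud and J. Koh: Some linear syzygy conjectures. Adv. Math. 90 (1991) 47–76.

D. Eisenbud and J. Weyman: A Fitting Lemma for $\mathbb Z/2$-graded modules. arXiv:math/0202227 (2002).

M. Green: The Eisenbud–Koh–Stillman conjecture on linear syzygies. Invent. Math. 136 (1999) 411–418.

L. Gruson, R. Lazarsfeld and C. Peskine: On a theorem of Castelnuovo, and the equations defining space curves. Invent. Math. 72 (1983) 491–506.

B. Kostant: Lie algebra cohomology and the generalized Borel–Weil theorem. Ann. of Math. 74 (1961) 329–387.

C. Raicu and J. Weyman: The syzygies of some thickenings of determinantal varieties. Proc. Amer. Math. Soc. 145 (2017) 49–59; arXiv:1411.0151.
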